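# On the Exact RG Mixing in the Two-Dimensional Coset Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the RG flow $M(k,l)\to M(k-l,l)$ of the diagonal coset models of an arbitrary simple Lie algebra. Gaiotto proposed a domain wall that should encode the mixing of the UV and IR fields. From the known endpoint of the flow and the validity of conformal perturbation theory, we derive that this wall is exact for all sufficiently large $k$. The argument counts two operators on the wall and then lifts it to a boundary condition for three WZW models. This fixes the mixing of all fields to all orders in $1/k$. For the $\hat{su}(2)$ fields of dimension close to one we obtain the mixing matrix in closed form. It depends on $l$ starting at order $1/k^2$.

---

This paper deals with the coset model $M(k,l)=\hat{\mathfrak g}_k\times\hat{\mathfrak g}_l/\hat{\mathfrak g}_{k+l}$ [1] and its renormalization group (RG) flow to $M(k-l,l)$ [2,3]. We ask how the IR fields are related to the UV ones. For $\hat{su}(2)$, Stanishkov [4] computed the mixing of $\tilde\phi_{n,n\pm2}$ and $\partial\bar\partial\phi_{n,n}$ in second-order perturbation theory and found the same matrix as for $l=1,2$ [5]. Such a calculation controls the orders $k^0$ and $k^{-1}$.

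A scheme-independent definition of the mixing coefficients is provided by the RG domain wall, the interface obtained by perturbing on a half-plane [6,7]. We use this definition throughout. Gaiotto [7] proposed an algebraic expression for the wall. It has passed low-order perturbative tests [8,9,10] and a lattice test [11], but it has remained an ansatz; see [12] for a recent account. We will show that, for every simple $\mathfrak g$ and every $l$, the flow produces exactly this wall once $k$ is large enough.

The main tool comes from [7]. Chiral fields attached to the topological lines preserved by the flow can be brought to the wall, where a shortage of operators may force the holomorphic and antiholomorphic ones to be glued. Such fields were later exploited in [13]. The difficulty is that they form a complicated chiral algebra, all of whose generators have to be glued. We avoid it by also letting a line that is *broken* by the flow end on the wall. In that sector only two operators have to be counted, and an auxiliary WZW model turns them into ordinary currents.

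Let $\mathfrak g$ have dual Coxeter number $h^\vee$, root lattice $Q$ and highest root $\theta$, with $(\theta,\theta)=2$. Let $Z$ be the centre of the simply connected group and $C_r=(r,r+2\rho)$ the Casimir. We write $L_k(r)$ for the integrable modules, put $L_k=L_k(0)$, and assume $k>2l$. The weights $t,r,s$ refer to the levels $k-l,\,k,\,k+l$, and $\mu,\nu$ to the level $l$. The same convention applies to the modular matrices $S$. The IR and UV modules are defined by

$$
\begin{aligned}
L_{k-l}(t)\otimes L_l(\mu)&=\bigoplus_r I(t,\mu;r)\otimes L_k(r),\\
L_k(r)\otimes L_l(\nu)&=\bigoplus_s U(r,\nu;s)\otimes L_{k+l}(s).
\end{aligned}\tag{1}
$$

Combining them as in [14,7] gives

$$
\begin{aligned}
L_{k-l}(t)\otimes L_l(\mu)\otimes L_l(\nu)&=\bigoplus_s B(t,\mu,\nu;s)\otimes L_{k+l}(s),\\
B(t,\mu,\nu;s)&=\bigoplus_r I(t,\mu;r)\otimes U(r,\nu;s).
\end{aligned}\tag{2}
$$

Let $P_r$ project onto the $r$-th summand. The exchange $\sigma$ of the two level-$l$ factors commutes with the diagonal currents, so it acts on $B(t,\mu,\mu;s)$. In the vacuum sector, (2) gives two extensions of chiral algebras:

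$$
\begin{aligned}
\mathcal A=I(0,0;0)\otimes U(0,0;0)\ &\subset\ \mathcal B=B(0,0,0;0),\\
\mathcal B\otimes L_{k+l}\ &\subset\ \mathcal V=L_{k-l}\otimes L_l\otimes L_l .
\end{aligned}\tag{3}
$$

We use the standard description of diagonal cosets as rational CFTs [15]. Labels are identified under the simultaneous action of $Z$. Call a weight *generic* if no nontrivial element of $Z$ fixes it; any given $t,r,s$ are generic at large $k$. Modules with a generic label are irreducible. Their fusion and braiding are those of the WZW factors, with the braiding of the denominator reversed. For $\alpha=I(t,\mu;r)\otimes U(r,\nu;s)$ and $m=B(t,\mu,\nu;s)$ with generic $t,r,s$,

$$
S_{0\alpha}=|Z|^2S_{0t}S_{0\mu}S_{0r}^2S_{0\nu}S_{0s},\qquad
S_{0m}=|Z|\,S_{0t}S_{0\mu}S_{0\nu}S_{0s}. \tag{4}
$$

All theories below are diagonal, with state space $\bigoplus_iH_i\otimes\overline{H_i}$. Each module labels a topological Verlinde line, and a boundary state $b$ is a family of operators $b_i$ on the $H_i$. After folding, an interface $W$ between the two cosets is a boundary state of the $\mathcal A$-theory. If $e,f$ lie in a UV module, $e',f'$ in an IR module, and $\alpha$ is the product of these modules, the mixing coefficient is

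$$
\langle e'\otimes\bar f'|\,W\,|e\otimes\bar f\rangle=\langle e'\otimes f|\,W_\alpha\,|f'\otimes e\rangle . \tag{5}
$$

Its value between the two vacua is the $g$-factor $g_W$.

The perturbing field is $\tilde\phi=x\otimes\bar x$, where $x$ is the lowest vector of $U(0,0;\theta)$. The weight of $x$ is

$$
\Delta=1-\epsilon,\qquad \epsilon=\frac{h^\vee}{k+l+h^\vee}. \tag{6}
$$

The lines $U(r,\mu;0)$, $r+\mu\in Q$, have trivial monodromy with $U(0,0;\theta)$ and therefore commute with $\tilde\phi$. We call them the preserved lines. They and their junctions cross the wall freely, and we call an interface with this property *transparent*.

We take two standard properties of the flow as input.

**(I)** The flow ends in $M(k-l,l)$ [2,3]. The preserved line $U(r,\mu;0)$ becomes $I(0,\mu;\bar r)$, and on both sides the junctions are those of the WZW models at levels $k$ and $l$ [7,16].

**(II)** Conformal perturbation theory, with its fixed-point coupling of order $\epsilon$, is valid at large $k$ for fixed $\mathfrak g$ and $l$. Thus $W$ is a unitary conformal interface that approaches the trivial one as $k\to\infty$.

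We need only three zeroth-order consequences of (II). First, $g_W\to1$. Second, the coefficient (5) between the UV and IR stress tensors is nonzero at large $k$. Third, in each symmetry sector the wall operators of bounded dimension are those of the trivial wall, with anomalous dimensions that tend to zero.

Let us now count operators. For $s\in Q$, let the line $\mathcal L_s=U(0,0;s)$ arrive from the UV side and end on the wall. It lies in the unperturbed half-plane, so it remains topological, and its endpoint is renormalized like any other wall operator. The preserved lines have trivial monodromy with $\mathcal L_s$ and so cross it unambiguously. Denote by $\mathcal N_s$ the space of endpoint operators through which every preserved line can be moved. The perturbation respects this condition. On the trivial wall,

$$
\mathcal N_s^{(0)}=\bigoplus_{u,v\in Q}N_{sv}^{\,u}\;U(0,0;u)\otimes\overline{U(0,0;v)}, \tag{7}
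$$

where $N$ denotes the fusion multiplicities.

To see this, recall that the fields at the end of $\mathcal L_s$ form the space $\bigoplus N_{\mathcal L_sj}^{\,i}H_i\otimes\overline{H_j}$ [17]. A loop of a preserved line $X$ acts on such a field by $S_{Xj}/S_{0j}$. This equals the quantum dimension $d_X$ exactly when $j$ and $X$ have trivial monodromy. In a modular category, the global dimensions of a fusion subcategory and of its centralizer multiply to that of the whole category [18]. The global dimension is $(|Z|S^{(k)}_{00}S^{(l)}_{00}S^{(k+l)}_{00})^{-2}$ for the UV model and $|Z|^{-1}(S^{(k)}_{00}S^{(l)}_{00})^{-2}$ for the preserved lines. The ratio is

$$
|Z|^{-1}\big(S^{(k+l)}_{00}\big)^{-2}=\sum_{v\in Q}d_v^2 .
$$

Hence the modules $U(0,0;v)$ exhaust the centralizer, which proves (7).

Next we bound the dimensions in (7) uniformly in $u$ and $v$. Let $n_u$ be the lowest grade of $L_k\otimes L_l$ containing a highest weight vector of weight $u$ for the diagonal currents. The component of this vector with the smallest $L_k$-grade is annihilated by the positive modes of $\hat{\mathfrak g}_k$, so it lies in $1\otimes L_l$. The representation $u$ therefore occurs at grade $n_u$ of $L_l$. This gives $(u,u)\le2ln_u$, and also $n_u\ge2$ unless $u=0,\theta$. On $Q$ we have $C_u\le c\,(u,u)$, with $c$ depending only on $\mathfrak g$. The lowest weight of $U(0,0;u)$ thus satisfies

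$$
n_u-\frac{C_u}{2(k+l+h^\vee)}\ \ge\ n_u\Big(1-\frac{cl}{k}\Big). \tag{8}
$$

Moreover, $U(0,0;0)$ has no state of weight one, and $x$ is the only lowest vector of $U(0,0;\theta)$.

It follows that every operator in $\mathcal N_0^{(0)}$ except the identity has dimension at least $2-O(1/k)$. In particular, the only counterterm on the wall is a constant. The space $\mathcal N_\theta^{(0)}$ contains $x\otimes1$ and $1\otimes\bar x$, and all its other operators have dimension at least $2-O(1/k)$. By (II), at large $k$ the space $\mathcal N_\theta$ has just two operators of dimension below $3/2$. Its subspace of dimension exactly $1-\epsilon$ therefore obeys

$$
\dim\mathcal N_\theta[1-\epsilon]\le2 . \tag{9}
$$

On the other hand, we can exhibit four operators in this subspace without any expansion. The currents of $\mathcal V$ form three copies of $\mathfrak g$, one of which is diagonal. By (2), the other two have the form $\xi_i\otimes\varphi^a$, where $\varphi^a$ are the lowest vectors of $L_{k+l}(\theta)$ and

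$$
\xi_1=1\otimes x\in I(0,0;0)\otimes U(0,0;\theta),\qquad
\xi_2\in I(0,0;\theta)\otimes U(\theta,0;\theta). \tag{10}
$$

Both are holomorphic fields of the folded theory, of weight exactly $1-\epsilon$. The first is attached to $\mathcal L_\theta$. The second is attached to $\mathcal L_\theta$ and to $I(0,0;\theta)\otimes U(\theta,0;0)$. By (I), the latter is a folded preserved line, which ends topologically on the wall.

By $SL(2,\mathbb R)$ covariance, a holomorphic quasi-primary field couples only to boundary quasi-primaries whose dimension equals its weight. Hence $\xi_1$ and $\xi_2$ have finite limits on the wall, of dimension $1-\epsilon$.

These limits lie in $\mathcal N_\theta$. Indeed, moving a Verlinde line across a holomorphic field only produces a braiding with the attached line. For $\xi_1$ this is the crossing with $\mathcal L_\theta$ used to define $\mathcal N_\theta$. For $\xi_2$ there are two further crossings, with $U(\theta,0;0)$ and with $I(0,0;\theta)$. Both involve only the level-$k$ braiding. They cancel, because $\hat{\mathfrak g}_k$ is in the numerator of one coset and in the denominator of the other. The same reasoning applies to the antiholomorphic fields, so on the wall

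$$
\xi_1,\ \xi_2,\ \bar\xi_1,\ \bar\xi_2\in\mathcal N_\theta[1-\epsilon]. \tag{11}
$$

To combine (9) and (11) we use the generalized orbifold construction [19]. Let $A\subset A'$ be a conformal extension of rational chiral algebras, with irreducible modules $\alpha$ and $m$ respectively. The $A'$-theory is the orbifold of the $A$-theory by the line $A'$. The two are joined by a topological interface $\mathcal E$ with $\mathcal E^\dagger\mathcal E=A'$. Across it, the fields of $A'$ become chiral fields attached to the line $A'$. The following two facts hold for any conformal boundary condition $b$ of the $A$-theory, whether or not it preserves $A$.

**(a)** The operators on the boundary $\mathcal Eb$ are the operators on $b$ at which the line $A'$ ends. On each copy of $\alpha$ in $m$, the boundary state acts by $(\mathcal Eb)_m=\sqrt{S_{0m}/S_{0\alpha}}\;b_\alpha$.

**(b)** If the line $A'$ ends topologically on $b$, compatibly with the product of $A'$, then $b=\mathcal E^\dagger b'$ for a boundary condition $b'$ of the $A'$-theory. The operators on $b'$, including endpoints of lines, are those on $b$ that commute with this junction. Furthermore $b_\alpha=\sum\sqrt{S_{0m}/S_{0\alpha}}\;P_\alpha b'_mP_\alpha$, summed over all occurrences of $\alpha$ in the modules $m$.

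We apply (b) to the first extension in (3). The line $\mathcal B=\bigoplus_{r\in Q}I(0,0;r)\otimes U(r,0;0)$ is a sum of folded preserved lines. By (1), its product pairs each level-$k$ junction of the UV lines with the dual junction of the IR lines. Transparency therefore supplies the hypothesis of (b), and $W=\mathcal E_1^\dagger\beta$. So far, $\beta$ is only known to preserve the total stress tensor.

Now add a decoupled WZW model of level $k+l$ with the Cardy boundary condition $|0\rangle$, whose components are $\sqrt{S_{0s}}$ [20]. Applying (a) to the second extension in (3), we obtain a boundary condition for three WZW models of levels $k-l,\,l,\,l$:

$$
\gamma=\mathcal E_2\big(\beta\otimes|0\rangle\big). \tag{12}
$$

Every $\mathcal B$-module occurs in (2), so $\gamma$ determines $\beta$ and hence $W$. For generic $t,r,s$, equation (4) gives

$$
\beta_m=\sqrt{|Z|S_{0s}}\;\gamma_{t\mu\nu}\big|_m,\qquad
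W_\alpha=\frac{P_r\beta_mP_r}{\sqrt{|Z|}\,S_{0r}}=\frac{\sqrt{S_{0s}}}{S_{0r}}\,P_r\gamma_{t\mu\nu}P_r . \tag{13}
$$

If the IR and UV modules cannot be written with the same level-$k$ weight, their product occurs in no $\mathcal B$-module and $W_\alpha=0$.

Consider the boundary values of the currents of $\mathcal V$ on $\gamma$. The diagonal currents belong to the auxiliary model, so their holomorphic and antiholomorphic values coincide. The operators on $|0\rangle$ at which the line $\theta$ ends form a single copy of $L_{k+l}(\theta)$. Thus $\varphi^a$ and $\bar\varphi^a$ tend to the same lowest multiplet. By (11), the boundary values of all the currents, of either chirality, lie in

$$
E=\mathfrak g_{\rm diag}\oplus\big(\mathcal N_\theta[1-\epsilon]\otimes\mathfrak g\big),\qquad \dim E\le3\dim\mathfrak g, \tag{14}
$$

where the inequality is (9).

Holomorphic quasi-primaries of positive weight have no one-point function on the half-plane. The two-point function of the holomorphic currents is therefore that of the plane, which is nondegenerate. So their $3\dim\mathfrak g$ boundary values are linearly independent and form a basis of $E$. The antiholomorphic currents give a second basis. Consequently,

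$$
J(z)=\Omega\,\bar J(\bar z)\qquad\text{at } z=\bar z, \tag{15}
$$

for an invertible linear map $\Omega$ of $\mathfrak g\oplus\mathfrak g\oplus\mathfrak g$.

Both sides of (15) have the same OPE, so $\Omega$ is a Lie algebra automorphism that preserves the levels. It is a permutation of the three ideals followed by an automorphism of each. Since $\Omega$ fixes the diagonal pointwise, these three automorphisms are trivial. Since $k-l\neq l$, the permutation is $1$ or $\sigma$.

If $\Omega=1$, Schur's lemma makes every $\gamma_{t\mu\nu}$ a multiple of the identity. By (13) and (5), the coefficient between the UV and IR stress tensors then vanishes, contrary to (II). Hence $\Omega=\sigma$, and Schur's lemma gives

$$
\gamma_{t\mu\nu}=\delta_{\mu\nu}\,\eta(t,\mu)\sqrt{S_{0t}}\;\sigma \tag{16}
$$

for some numbers $\eta(t,\mu)$.

These numbers follow from Cardy's condition [20]. The choice $\eta=1$ is a consistent boundary condition: it is the brane $|0\rangle$ at level $k-l$ times the folded trivial defect at level $l$. Its annulus amplitude with $\gamma$ is $\sum_{t,\mu}\eta(t,\mu)S_{0t}\,\chi_t\chi_\mu\chi_\mu$, where the three characters carry independent Cartan fugacities. After a modular transformation, the coefficient of $\chi_{\bar a}\chi_{\bar b}\chi_0$ must be a non-negative integer:

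$$
n_{ab}=\sum_{t,\mu}\eta(t,\mu)\,S_{0t}S_{0\mu}\,\overline{S_{at}}\;\overline{S_{b\mu}} .
$$

Inverting this relation and using (13) for the vacuum, we find

$$
\eta(t,\mu)=\sum_{a,b}n_{ab}\frac{S_{at}S_{b\mu}}{S_{0t}S_{0\mu}},\qquad
g_W=g_0\sum_{a,b}n_{ab}\,d_ad_b,\qquad
g_0=\frac{\sqrt{S^{(k-l)}_{00}S^{(k+l)}_{00}}}{S^{(k)}_{00}} . \tag{17}
$$

Since $S^{(k)}_{00}\sim{\rm const}\cdot k^{-\dim\mathfrak g/2}$, we have $g_0\to1$. By (II), $g_W<\sqrt2\,g_0$ at large $k$. A quantum dimension is either $1$ or at least $\sqrt2$. So (17) has a single term, with $n_{ab}=1$ and with $a,b$ simple currents.

Then $\eta$ is a phase that is multiplicative under fusion and depends only on the IR labels. It respects the field identification, because $\beta$ does. It is thus a symmetry of the IR model. The endpoint of a flow is identified with $M(k-l,l)$ only up to such a symmetry, and we may set $\eta=1$. We have derived the main result of the paper.

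*Under (I) and (II), for every simple $\mathfrak g$ and every $l$ there is a $k_0$ such that, for $k\ge k_0$, the RG wall is exactly Gaiotto's wall. On $I(t,\mu;r)\otimes U(r,\nu;s)$ with generic $t,r,s$, the mixing coefficients (5) of all primary and descendant fields are given by*

$$
W_\alpha=\delta_{\mu\nu}\,\frac{\sqrt{S^{(k-l)}_{0t}\,S^{(k+l)}_{0s}}}{S^{(k)}_{0r}}\;P_r\,\sigma\,P_r . \tag{18}
$$

The threshold $k_0$ is the same for all fields, although the argument does not give its value. In particular, (18) holds to all orders in $\epsilon$. The derivation also yields a uniqueness statement at any $k>2l$. A unitary transparent interface that transmits energy, satisfies (9) and has $g_W<\sqrt2\,g_0$ is Gaiotto's wall, up to a symmetry of the IR model.

Let us evaluate (18) for the fields of dimension close to one. These are the grade-one vectors of the sector $\mu=\nu=0$. Denote the currents of levels $k-l,\,l,\,l$ by $K,J',J''$. At level $\kappa$ we normalize them by $[J^a_m,J^b_n]=if^{abc}J^c_{m+n}+\kappa m\delta^{ab}\delta_{m+n,0}$.

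Let $V_t$ be the lowest multiplet of $L_{k-l}(t)$. Take a unit vector $y_{ab}\in V_t\otimes\mathfrak g\otimes\mathfrak g$ in which $t$ and the index $a$ are coupled to $r$, and then $r$ and the index $b$ are coupled to $s$. Put

$$
\kappa_1=k-l+h^\vee-\tfrac12(C_r-C_t),\qquad \kappa_2=k+h^\vee-\tfrac12(C_s-C_r).
$$

The commutation relations give $K^c_1K^a_{-1}y_{ab}=\kappa_1y_{cb}$. The analogous relation holds with $\kappa_2$ for $K+J'$ acting on a primary multiplet $r$. The product of the IR and UV coset vectors is therefore

$$
v=\big(\kappa_2J''^{\,b}_{-1}-l(K+J')^b_{-1}\big)\big(\kappa_1J'^{\,a}_{-1}-lK^a_{-1}\big)y_{ab}, \tag{19}
$$

with $\langle v,v\rangle=l^2\kappa_1\kappa_2(\kappa_1+l)(\kappa_2+l)$.

The vector $\sigma v$ is primary for $K+J'+J''$. In $\langle\sigma v,v\rangle$ we may thus replace the first bracket of (19) by $(\kappa_2+l)J''^{\,b}_{-1}$. Only the part of $\sigma v$ linear in $J''$ then contributes, namely

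$$
\big(\kappa_1\kappa_2\,J''^{\,a}_{-1}J'^{\,b}_{-1}-l\kappa_1\,J''^{\,a}_{-1}K^b_{-1}+l^2J''^{\,b}_{-1}K^a_{-1}\big)y_{ab}.
$$

Let $\Pi=\sum_{a,b}\langle y_{ba},y_{ab}\rangle$, a Racah coefficient of $\mathfrak g$. The three terms give

$$
\langle\sigma v,v\rangle=(\kappa_2+l)\big(l^2\kappa_1^2\kappa_2\,\Pi+l^3\kappa_1^2\,\Pi-l^4\kappa_1\big).
$$

Dividing by the norm, we obtain the exact mixing coefficient of the corresponding spinless fields, for any $\mathfrak g$:

$$
M_{ts}=\frac{\sqrt{S_{0t}S_{0s}}}{S_{0r}}\;\frac{\kappa_1(\kappa_2+l)\,\Pi-l^2}{(\kappa_1+l)\,\kappa_2}. \tag{20}
$$

Finally, take $\mathfrak g=su(2)$ and $p=k+2$, and label representations by their dimensions, with $r=n\ge3$. The values $s=n+2,\,n,\,n-2$ give the normalized UV fields $\tilde\phi_{n,n+2}$, $\partial\bar\partial\phi_{n,n}$, $\tilde\phi_{n,n-2}$. The same values of $t$ give the IR fields $\tilde\phi_{n+2,n}$, $\partial\bar\partial\phi_{n,n}$, $\tilde\phi_{n-2,n}$. With $j_m=(m-1)/2$,

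$$
\Pi=\frac{n}{\sqrt{ts}}\,R_{ts},\qquad
R_{ts}=(-1)^{n-1}\sqrt{ts}\begin{Bmatrix}1&j_t&j_n\\1&j_s&j_n\end{Bmatrix}.
$$

The standard values of these $6j$-symbols give

$$
R=\begin{pmatrix}
\frac{2}{n(n+1)}&\frac{2}{n+1}\sqrt{\frac{n+2}{n}}&\frac{\sqrt{n^2-4}}{n}\\[4pt]
\frac{2}{n+1}\sqrt{\frac{n+2}{n}}&\frac{n^2-5}{n^2-1}&-\frac{2}{n-1}\sqrt{\frac{n-2}{n}}\\[4pt]
\frac{\sqrt{n^2-4}}{n}&-\frac{2}{n-1}\sqrt{\frac{n-2}{n}}&\frac{2}{n(n-1)}
\end{pmatrix}. \tag{21}
$$

Set $\delta_m=(m^2-n^2)/4$, so that $\kappa_1=p-l+\delta_t$ and $\kappa_2=p-\delta_s$. Then (20) becomes

$$
M_{ts}=\Big(\frac{p^2}{p^2-l^2}\Big)^{1/4}\,
\frac{\sqrt{\sin\frac{\pi t}{p-l}\,\sin\frac{\pi s}{p+l}}}{\sin\frac{\pi n}{p}}\;
\frac{(p-l+\delta_t)(p+l-\delta_s)\frac{n}{\sqrt{ts}}R_{ts}-l^2}{(p+\delta_t)(p-\delta_s)} . \tag{22}
$$

At fixed $n$ and $l$, its expansion in $\epsilon=2/(p+l)$ is

$$
M_{ts}=R_{ts}+\frac{\epsilon^2}{4}\left\{\Big[\Big(l-\frac{\pi^2}{3}\Big)(\delta_t+\delta_s)-\frac{l^2}{4}\Big]R_{ts}-\frac{l^2\sqrt{ts}}{n}\right\}+O(\epsilon^3). \tag{23}
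$$

The leading term is the matrix of [4], up to the sign convention for its second row and a misprinted denominator in its central entry; it appears in the form (21) in [9]. The absence of a term linear in $\epsilon$ reproduces the second-order result of [4], which was not used in our derivation. The wall calculation of [9] was done for partner fields of dimension close to $2/(l+2)$. For them the last factor of (20) is simply $\Pi$, so the two sets of fields mix differently at order $\epsilon^2$. Equation (23) shows that the independence of $l$ ends at this same order, and (22) gives all the higher orders.
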